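\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\fa}{\mathfrak{a}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dgr}{\mathrm{d}_{\mathrm{gr}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{open}{Open question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\title{Diffusivity of Self-Avoiding Walks on the UIPQ:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
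Caraceni and Curien showed that the annealed self-avoiding walks on the Uniform Infinite Planar Quadrangulation are diffusive. We give a short proof of both the lower and the upper bound. One application of the spatial Markov property shows that the number of faces needed to jump over a boundary segment of a half-planar quadrangulation has the law of a renewal count. Both bounds follow from this identity by covering arguments and union bounds. The proof needs no exploration of the glued map, no peeling transition probabilities, no labelled trees and no independence between the two sides of the walk.
\end{abstract}

\section*{Introduction}

Cutting a quadrangulation open along a self-avoiding walk (SAW) produces a quadrangulation with a simple boundary. Random maps carrying a SAW can therefore be built by glueing boundaries. Glueing creates shortcuts, since a path may now change sides as often as it likes, and the question is whether these shortcuts change the order of magnitude of distances. Caraceni and Curien \cite{CCsaw} proved that they do not. This note gives a simpler proof of their theorem.
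\medskip

\textsc{Surgeries.} Let $\HH$ be the Uniform Infinite Half-Planar Quadrangulation with a simple boundary (UIHPQ). Its boundary vertices are $(x_i)_{i\in\mathbb Z}$ and its root edge is $x_0\to x_1$. The map $\Q_\infty^{\rightarrow}$ is obtained by folding the boundary, so that $x_i$ is identified with $x_{-i}$. The map $\Q_\infty^{\leftrightarrow}$ is obtained by glueing $\HH$ to an independent copy $\HH'$ along the whole boundary. We number the boundary of $\HH'$ so that $x_i$ is identified with $x'_{-i}$.

In both cases we write $p_i$ for the image of $x_i$ and $\mathsf P_i$ for the boundary edge from $p_i$ to $p_{i+1}$. The resulting path, one-sided in the first case and two-sided in the second, is the annealed SAW on the Uniform Infinite Planar Quadrangulation (UIPQ) of \cite{CCsaw}.
\medskip

\textsc{Results.} We prove \cite[Theorem 1]{CCsaw} in the following quantitative form, where $\dgr$ is the graph distance.

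\begin{theorem}[Diffusivity]\label{thm:main}
There is a constant $C$ such that, in $\Q_\infty^{\rightarrow}$ and in $\Q_\infty^{\leftrightarrow}$, for all $n\ge1$ and all $\varepsilon,A>0$,
\begin{align}
\P\big(\dgr(p_0,p_n)\le\varepsilon\sqrt n\big)&\le C\varepsilon,\label{eq:lower}\\
\P\big(\dgr(p_0,p_n)\ge A\sqrt n\big)&\le CA^{-1/5}.\label{eq:upper}
\end{align}
In particular $\dgr(\mathsf P_0,\mathsf P_n)\approx\sqrt n$ in both maps.
\end{theorem}

\noindent\textbf{Notation:} As in \cite{CCsaw}, $X_n\approx\sqrt n$ means that $\limsup_n\P(X_n/\sqrt n\notin[1/A,A])\to0$ as $A\to\infty$. The last assertion follows from the two bounds, because $\dgr(\mathsf P_0,\mathsf P_n)$ and $\dgr(p_0,p_n)$ differ by at most $2$. The letters $c,C$ denote positive absolute constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. For an interval $J$ we write $|J|$ for its length and $xJ$ for $\{x_i:i\in J\}$.
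\medskip

The paper \cite{CCsaw} also contains a corollary on volume growth and a separate theorem on singularity with respect to the UIPQ. We do not revisit these.
\medskip

\textsc{Techniques.} All the probabilistic work takes place in a single half-plane. Let $D(m)$ be the least number of faces in a chain joining $x(-\infty,0]$ to $x[m,\infty)$, where consecutive faces share a vertex. Removing one layer of faces shows that
\[
\P\big(D(m)\le r\big)=\P(O_1+\dots+O_r\ge m),
\]
where the $O_i$ are i.i.d. A count of paths of length one or two shows that their tail is of order $m^{-1/2}$. Thus $D(m)$ is of order $\sqrt m$.

The lower bound survives the glueing because the square root is concave. Crossing a segment of length $m$ costs about $m^{-1/2}$ per unit length, so short jumps are the most expensive ones. A few dyadic segments of $[0,n]$ can be crossed for much less than $n^{-1/2}$ per unit length, but their total length is small, and every path has to pay for the rest. For the upper bound we chain crossings of short segments, which are forced to meet by planarity.
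\medskip

\noindent\textbf{Remark (earlier work):} The lower bound in \cite{CCsaw} is obtained from nested fences in the glued map. Each fence is built by a peeling algorithm. Its overshoots are controlled through the exact mean numbers of exposed and swallowed edges \cite{AC}, a random walk with drift and a theorem of Veraverbeke \cite{Ver}. The fences are then adjusted so that their ends match, and coupled with an i.i.d.\ sequence. The upper bound is imported from \cite{CCuihpq}, which rests on a Schaeffer-type encoding \cite{CM} and scaling limits. Gwynne and Miller \cite{GM} use an equivalent glued peeling process to obtain much finer estimates and the scaling limit of the walk.

The idea of removing a layer of faces and recording an overshoot with tail exponent $1/2$ comes from these works. Layers were used earlier by Curien and Le Gall \cite[Section 4]{CLG} to estimate boundary distances in half-planar triangulations. The overshoot of a whole half-line, with its tail obtained by a summation along the boundary, appears in the work of Fredes and Sep\'ulveda \cite{FS}. The spatial Markov property goes back to Angel \cite{Ang}. Discarding a small family of bad dyadic intervals is a classical device, familiar from the Calder\'on--Zygmund decomposition. What we add is the exact identity of Section~\ref{sec:cross} and the two covering arguments of Section~\ref{sec:displacement}. They replace the exploration of the glued map and the appeal to \cite{CCuihpq}.

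\section{The half-planar quadrangulation}

\subsection{Quadrangulations with a boundary}

Let $\sQ_{N,p}$ be the set of rooted quadrangulations with $N$ inner faces and a simple boundary of length $2p$. The set $\sQ_{0,1}$ consists of a single edge. We use two published facts and nothing else.

The first is enumerative (\cite{BG}, see also \cite[Section 2.2]{AC}). For each $p\ge1$ we have $\#\sQ_{N,p}\sim C_p\,12^NN^{-5/2}$ as $N\to\infty$, and
\begin{equation}\label{eq:enum}
\lim_{p\to\infty}\frac{C_{p+1}}{C_p}=\frac92,\qquad
Z(p):=\sum_{N\ge0}\#\sQ_{N,p}\,12^{-N}\asymp p^{-5/2}\Big(\frac92\Big)^p.
\end{equation}

The second is the existence of the UIHPQ \cite{Ang,CM}. A uniform element of $\sQ_{N,p}$ converges locally in distribution, as $N\to\infty$ and then $p\to\infty$, to a map $\HH$ which is locally finite, one-ended and has an infinite simple boundary. The law of $\HH$ inherits from the finite maps its invariance under shifts of the root along the boundary and under reflection. From now on ``face'' means inner face unless we say otherwise.

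\subsection{Caps and hulls}

The two lemmas of this section are standard forms of the spatial Markov property. We include their proofs.

\begin{definition}
A \emph{cap} is a finite quadrangulation $\fa$ whose simple boundary is divided into two paths: a \emph{base} with $k\ge1$ edges and a \emph{roof} with $\ell\ge1$ edges. It \emph{sits on} $[a,a+k]$ in $\HH$ if $\HH$ is obtained by glueing the roof of $\fa$ along a boundary segment of another half-planar quadrangulation, in such a way that the base becomes $x[a,a+k]$. This other map is the \emph{remainder}. We place its origin at the right end of the roof.
\end{definition}

\begin{lemma}\label{lem:markov}
A given cap $\fa$ with $f$ faces sits on $[a,a+k]$ with probability $12^{-f}(9/2)^{(\ell-k)/2}$. Conditionally on this event the remainder is a UIHPQ.
\end{lemma}

\begin{proof}
For large $p$ and $N$, removing $\fa$ is a bijection from the maps of $\sQ_{N,p}$ in which $\fa$ sits on $[a,a+k]$ onto $\sQ_{N-f,\,p+(\ell-k)/2}$. In a uniform map the event therefore has probability $\#\sQ_{N-f,\,p+(\ell-k)/2}/\#\sQ_{N,p}$, and the remainder is conditionally uniform. The event, and any fixed ball of the remainder, can be read in a ball of fixed radius of the original map. We may thus let $N\to\infty$ and then $p\to\infty$.
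\end{proof}

For $t\ge0$ let $F_t$ be the set of faces with a vertex in $x[-t,0]$. Call two faces adjacent if they share an edge. By one-endedness the faces outside $F_t$ form exactly one infinite component $U$. The \emph{hull} $F_t^\bullet$ is the finite set of faces not in $U$.

\begin{lemma}\label{lem:hull}
The hull $F_t^\bullet$ is a cap whose base contains $x[-t,0]$, and every vertex of its roof lies on a face of $F_t$. The remainder is a UIHPQ, independent of the cap and of its position.
\end{lemma}

\begin{proof}
The faces at a boundary vertex form a fan, and consecutive fans overlap. So $F_t$ is connected, and so is $F_t^\bullet$. The three regions $F_t^\bullet$, $U$ and the external face are connected and pairwise adjacent. By Jordan's theorem none of them has a pinch point, and any two meet along a single path (through infinity, for the last two). Hence $F_t^\bullet$ is a cap with remainder $U$. A face of $F_t^\bullet$ adjacent to $U$ must belong to $F_t$, which gives the assertion on the roof.

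The roof avoids $x[-t,0]$, so $F_t$ can be read inside the cap. Consequently, if a cap at a given position is a possible value of $F_t^\bullet$, then it equals $F_t^\bullet$ whenever it sits there. Apply Lemma~\ref{lem:markov} to each of these countably many values.
\end{proof}

\section{Crossing a segment of the boundary}\label{sec:cross}

Let $\delta$ be the distance on the vertices of $\HH$ for which one step joins any two vertices of a common face. Since faces are quadrangles, $\delta\le\dgr\le2\delta$.

\begin{definition}
For integers $a,b$ the \emph{crossing distance} is
\[
D(a,b)=\delta\big(x(-\infty,a],\,x[b,\infty)\big),
\]
which vanishes if $b\le a$. We write $D(J)=D(a,b)$ for $J=[a,b]$, and $D(m)=D(0,m)$. The \emph{overshoot} $O\ge1$ is the supremum of those $j$ for which $x_j$ shares a face with a vertex of $x(-\infty,0]$.
\end{definition}

By shift invariance $D(J)$ has the law of $D(|J|)$.

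\subsection{Crossing with one face}

\begin{lemma}\label{lem:overshoot}
For $m\ge1$ we have $\P(O\ge m)\asymp m^{-1/2}$.
\end{lemma}

\begin{proof}
An \emph{arch} of width $k\ge1$ is a path from some $x_a$ to $x_{a+k}$ that has no other vertex on the boundary. Arches are exactly the roofs of the caps sitting in $\HH$. Summing Lemma~\ref{lem:markov} over caps, the expected number of arches of length $\ell\in\{1,2\}$ from $x_a$ to $x_{a+k}$ is
\[
w_\ell(k)=Z\Big(\frac{k+\ell}2\Big)\Big(\frac92\Big)^{(\ell-k)/2}\asymp k^{-5/2}
\]
if $k+\ell$ is even, and $0$ otherwise.

If $O\ge m$, then some path of length at most $2$ joins $x(-\infty,0]$ to $x[m,\infty)$. It consists of one or two arches. One of them has width at least $m/2$ and has $x_0$ or $x_m$ in its base. Hence
\[
\P(O\ge m)\le\sum_{k\ge m/2}2(k+1)\big(w_1(k)+w_2(k)\big)\le Cm^{-1/2}.
\]

For the reverse inequality, consider the arches of length $1$ whose base contains the root edge, including the root edge itself. They are nested, and their expected number $\sum_kkw_1(k)$ is finite, so there is an outermost one. Let $\theta$ be the probability that it is the root edge. The roof of a cap is this outermost arch exactly when no other arch of length $1$ passes over it in the remainder. By Lemma~\ref{lem:markov}, for $a\le0<b$ the outermost arch therefore joins $x_a$ to $x_b$ with probability $\theta\,w_1(b-a)$. These probabilities add up to $1$, so $\theta>0$, and
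\[
\P(O\ge m)\ge\theta\sum_{a\le0,\ b\ge m}w_1(b-a)\ge cm^{-1/2}.\qedhere
\]
\end{proof}

\subsection{The renewal identity}

\begin{proposition}\label{prop:renewal}
Let $O_1,O_2,\dots$ be independent copies of $O$. For all integers $r\ge0$ and $m$,
\[
\P\big(D(m)\le r\big)=\P(O_1+\dots+O_r\ge m).
\]
\end{proposition}

\begin{proof}
Fix $m\ge1$ and $t\ge0$. Let $x_{R_t}$ be the right end of the roof of $F_t^\bullet$. By Lemma~\ref{lem:hull} it is the rightmost boundary vertex on a face of $F_t$, so $R_t=O$ for large $t$. Let $(y_i)$ be the boundary vertices of the remainder, so that $y_j=x_{R_t+j}$ for $j\ge0$, and let $\widetilde D$ be its crossing distance. We claim that
\begin{equation}\label{eq:sandwich}
D(m)\ \le\ 1+\widetilde D(m-R_t)\ \le\ \delta\big(x[-t,0],\,x[m,\infty)\big).
\end{equation}
If $R_t\ge m$, all three terms equal $1$. Suppose that $R_t<m$. A vertex $y_i$ with $i\le0$ lies on the roof or in $x(-\infty,0]$. In both cases it is within $\delta$-distance $1$ of $x(-\infty,0]$, which gives the first inequality. For the second, take a $\delta$-geodesic from $x[-t,0]$ to $x[m,\infty)$. It is still in the cap after one step, and it ends outside the cap. After its last vertex in the cap it uses only faces of the remainder. That vertex is thus on the roof, and is some $y_i$ with $i\le0$. This proves \eqref{eq:sandwich}.

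Put $u_r(m)=\P(D(m)\le r)$. The remainder is a UIHPQ independent of $R_t$, so the middle term of \eqref{eq:sandwich} is at most $r+1$ with probability $\E[u_r(m-R_t)]$. The right-hand term equals $D(m)$ for large $t$. Letting $t\to\infty$ gives
\[
u_{r+1}(m)=\E\big[u_r(m-O)\big].
\]
This also holds trivially for $m\le0$. Since $u_0(m)=\mathbf 1_{m\le0}$, the result follows by induction on $r$.
\end{proof}

\begin{cor}\label{cor:tails}
For all integers $m\ge1$ and real $r$,
\begin{align}
\P\big(D(m)\le r\big)&\le Cr/\sqrt m&&(r>0),\label{eq:small}\\
\P\big(D(m)>r\big)&\le e^{-cr/\sqrt m}&&(r\ge1).\label{eq:large}
\end{align}
\end{cor}

\begin{proof}
By Markov's inequality for $\sum_{i\le r}\min(O_i,m)$, the first probability is at most $r\,\E[\min(O,m)]/m$. The second is at most $\P(O<m)^{\lfloor r\rfloor}$. Now use Lemma~\ref{lem:overshoot}.
\end{proof}

\section{Displacement of the SAW}\label{sec:displacement}

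We now prove Theorem~\ref{thm:main}, for $\Q_\infty^\rightarrow$ and $\Q_\infty^\leftrightarrow$ at the same time. Corollary~\ref{cor:tails} is the only estimate we need.

\subsection{The lower bound}

Fix $n\ge1$ and $\lambda>0$. A \emph{dyadic interval} is an interval $[i2^j,(i+1)2^j]$ with integers $i,j\ge0$. Call a dyadic interval $J\subseteq[0,n]$ \emph{cheap} if $D(J)\le|J|/\lambda$ or $D(-J)\le|J|/\lambda$ in at least one of the half-planes being glued. Let $S$ be the sum of the lengths of all cheap intervals.

\begin{lemma}\label{lem:cheap}
In the glued map, $n\le S+4\lambda\,\dgr(p_0,p_n)$.
\end{lemma}

\begin{proof}
Cut a geodesic from $p_0$ to $p_n$ at its visits to the vertices of the SAW. Each piece is the image of a path in one half-plane, say of length $\ell$, between boundary vertices with indices $a$ and $b$. Associate with it the part $K$ of $[0,n]$ that lies between $|a|$ and $|b|$. The glueing preserves absolute values of indices, so these intervals $K$ cover $[0,n]$.

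Tile $K$ by its maximal dyadic subintervals. There are at most two of each length. For each tile $J$, either $J$ or $-J$ lies between $a$ and $b$, and so has crossing distance at most $\ell$. A tile that is not cheap therefore has length less than $\lambda\ell$. The total length of such tiles is at most $2\sum_{2^j<\lambda\ell}2^j\le4\lambda\ell$. Summing over the pieces, the part of $[0,n]$ not covered by cheap intervals has length at most $4\lambda\,\dgr(p_0,p_n)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
By \eqref{eq:small}, a dyadic interval of length $2^j$ is cheap with probability at most $C2^{j/2}/\lambda$. The dyadic intervals of this length in $[0,n]$ have total length at most $n$, so
\[
\E[S]\le\sum_{2^j\le n}n\cdot\frac{C2^{j/2}}\lambda\le\frac{Cn^{3/2}}\lambda.
\]
Take $\lambda=\sqrt n/(8\varepsilon)$. If $\dgr(p_0,p_n)\le\varepsilon\sqrt n$, then Lemma~\ref{lem:cheap} gives $S\ge n/2$. By Markov's inequality this has probability at most $C\varepsilon$.
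\end{proof}

\begin{rem}\label{rem:coupling}
The proof uses only the marginal laws of $\HH$ and $\HH'$, so it applies to any coupling of the two. It also applies unchanged to the distance from $p_0$ to the set $\{p_i:|i|\ge n\}$.
\end{rem}

\subsection{The upper bound}

Glueing does not increase distances, so it is enough to bound $\dgr(x_0,x_n)$ in $\HH$. All distances in this section are taken in $\HH$. We use the following consequence of planarity: if $s\le s'\le t\le t'$, then every path from $x_s$ to $x_t$ meets every path from $x_{s'}$ to $x_{t'}$.

For $0\le a<b$ put
\[
\Delta(a,b)=\dgr\big(x[0,a],\,x[b,\infty)\big).
\]
Unlike the paths defining $D(a,b)$, these paths may not start to the left of the origin. For $0\le a<b<b'$ we have
\begin{equation}\label{eq:subadd}
\Delta(a,b')\le\Delta(a,b)+\Delta(b,b').
\end{equation}
Indeed, let the two terms on the right be realised by paths from $x_s$ to $x_t$ and from $x_{s'}$ to $x_{t'}$. If $t\ge b'$ or $s'\le a$, one of these paths already joins $x[0,a]$ to $x[b',\infty)$. Otherwise $s<s'\le t<t'$, so the paths meet, and their union joins $x_s$ to $x_{t'}$.

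\begin{lemma}\label{lem:scale}
For all integers $k,m\ge1$ we have $\P\big(\Delta(k,2k)>2m\sqrt k\big)\le Cm^{-1/4}$.
\end{lemma}

\begin{proof}
Since $\Delta(k,2k)\le k$, we may assume that $m\le\sqrt k$. Put $r=\sqrt k\,m^{-1/4}\ge1$. Cut $[k,2k]$ into $m$ intervals with integer endpoints and lengths between $1$ and $2k/m$. By Corollary~\ref{cor:tails}, outside an event of probability at most
\[
Cm^{-1/4}+m\,e^{-cm^{1/4}}\le Cm^{-1/4},
\]
we have $D(0,k)>r$, and $D(a,b)\le r$ for each of the $m$ intervals $[a,b]$. In that case a $\delta$-geodesic realising $D(a,b)$ cannot start in $x(-\infty,0]$, because it ends in $x[k,\infty)$. Hence $\Delta(a,b)\le2r$. By \eqref{eq:subadd}, $\Delta(k,2k)\le2mr\le2m\sqrt k$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper}]
Lemma~\ref{lem:scale} gives $\E[\Delta(k,2k)^{1/5}]\le Ck^{1/10}$. By \eqref{eq:subadd} we have $\Delta(0,n)\le1+\sum_{2^j<n}\Delta(2^j,2^{j+1})$. Since $z\mapsto z^{1/5}$ is subadditive,
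\[
\E\big[\Delta(0,n)^{1/5}\big]\le1+C\sum_{2^j<n}2^{j/10}\le Cn^{1/10}.
\]
Finally, every path from $x_0$ to $x[n,\infty)$ meets every path from $x_n$ to $x(-\infty,0]$. Therefore
\[
\dgr(x_0,x_n)\le\dgr\big(x_0,x[n,\infty)\big)+\dgr\big(x_n,x(-\infty,0]\big).
\]
The first term is $\Delta(0,n)$, and the second has the same law by reflection and shift invariance. Thus $\E[\dgr(x_0,x_n)^{1/5}]\le Cn^{1/10}$, and Markov's inequality gives \eqref{eq:upper}. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{An open problem}

By Remark~\ref{rem:coupling}, and since the upper bound involves $\HH$ alone, Theorem~\ref{thm:main} holds for every coupling of $\HH$ and $\HH'$. For independent half-planes, Gwynne and Miller \cite{GM} show that glueing also commutes with the scaling limit. Our argument controls distances only up to constant factors and does not address this.

\begin{open}
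Suppose that a sequence of coupled pairs of UIHPQs converges, after rescaling, to a pair of possibly dependent Brownian half-planes. Do the rescaled glued maps converge to the metric glueing of the limiting pair?
\end{open}

\end{document}
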